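\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{\sc Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\theoremstyle{plain}

\begin{document}

\title[A short proof for products of Laguerre zeros]
{A short proof of the monotonicity of symmetric products of Laguerre zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo recently showed that, for $\alpha>-1$, the product of the $j$th
smallest and $j$th largest zeros of the Laguerre polynomial
$L_m^{(\alpha)}$ increases strictly with the degree. This settled a
conjecture of Gazeau, Josse-Michaux, and Monceau on Hermite polynomials.
We give a short, direct proof. Adding $t$ and $-t$ to the last diagonal
entry of the Jacobi matrix yields two eigenvalues whose product passes
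from its value in degree $m$ to its value in degree $m-1$ as $t$ runs from
$0$ to $\infty$. One differentiation shows that this product decreases.
The same argument covers a range of non-symmetric pairs of zeros.
\end{abstract}

\maketitle

\section{Introduction}

The problem treated here goes back to a 2006 paper of Gazeau,
Josse-Michaux, and Monceau \cite{GazeauJosseMonceau2006} on quantising the
phase plane with only $N$ oscillator states. In their model, the spectrum
of the position operator is a rescaled copy of the zero set of the Hermite
polynomial $H_N$. Write $\varpi_N$ for the product of the least and the
greatest positive zero of $H_N$. Computations led them to the conjecture
\begin{align}\label{eq:hermite}
\varpi_N<\varpi_{N+2},\quad N\ge4.
\end{align}

Up to constant factors, $H_{2m}(x)$ and $H_{2m+1}(x)/x$ equal
$L_m^{(-1/2)}(x^2)$ and $L_m^{(1/2)}(x^2)$; see
\cite[(5.6.1)]{Szego1975}. The conjecture is therefore a statement about
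Laguerre polynomials. Fix $\alpha>-1$ and let
$p_m=(-1)^m m!\,L_m^{(\alpha)}$. This monic polynomial has $m$ distinct
positive zeros \cite[Theorem~3.3.1]{Szego1975}. Suppressing $\alpha$, we
denote them by
$$
x_{1,m}<\cdots<x_{m,m}.
$$
Castillo asked in \cite{CastilloExtreme} whether $x_{1,m}x_{m,m}$ always
increases with $m$. In \cite[Theorem~1.1]{CastilloSymmetric} he proved
that, more generally,
\begin{align}\label{eq:symmetric}
x_{j,m-1}\,x_{m-j,m-1}<x_{j,m}\,x_{m+1-j,m},\quad
m\ge2,\quad 1\le j\le\lfloor m/2\rfloor.
\end{align}
Our purpose is to give a simpler proof of \eqref{eq:symmetric}. We state
the result for a wider set of indices, since this takes no extra work.

\begin{theorem}\label{thm:main}
Let $\alpha>-1$, and let $j$, $k$, and $m$ be positive integers with
$j+k\le m$. Then
\begin{align}\label{eq:main}
x_{j,m-1}\,x_{k,m-1}<x_{j,m}\,x_{k+1,m}.
\end{align}
In particular, \eqref{eq:symmetric} holds, and for each $j\ge1$ the
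products $x_{j,m}\,x_{m+1-j,m}$, $m\ge2j-1$, form a strictly increasing
sequence.
\end{theorem}

The product $x_{1,m}x_{m,m}$ equals $\varpi_{2m}^2$ when $\alpha=-1/2$ and
$\varpi_{2m+1}^2$ when $\alpha=1/2$, so the case $j=1$ contains
\eqref{eq:hermite}.

The proof in \cite{CastilloSymmetric} is by contradiction. It bounds the
sums of symmetric zeros in degrees $m$ and $m-1$, interpolates between the
two bounds by convexity, and converts a Riccati equation into equations
for two Pr\"ufer-type angles. It then derives a linear equation for the
difference of the angles and solves it by variation of constants. We keep
two of its ingredients, both proved again below: the Riccati equation, and
the use of $\diag(1,-1,1,\ldots)$ to bound a sum of two eigenvalues. The
new step is to apply the latter to \emph{two oppositely perturbed} Jacobi
matrices. This bounds the sum of two points at which $p_m/p_{m-1}$ takes
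opposite values. At such points the quadratic terms of the Riccati
equation agree, and a subtraction finishes the proof. The angles, the
convexity argument, and the comparison of differential equations are no
longer needed.

The idea of following a product of eigenvalues along a deformation of the
Jacobi matrix appears in \cite{CastilloExtreme}. There the last
off-diagonal entry varies, and the product is not monotone. Its behaviour
is determined in \cite[Theorem~1.2]{CastilloSymmetric}, a further result
that we neither use nor reprove. We vary the last diagonal entry instead.
This modification is familiar from Gauss--Radau quadrature
\cite{Golub1973}, and it produces the classical quasi-orthogonal
polynomials of \cite[Theorem~3.3.4]{Szego1975}. For earlier uses of
Riccati equations to estimate distances between interlacing zeros, see
Segura \cite{Segura2002}.

\section{Proof}

Besides the positivity and simplicity of the zeros, we use three classical
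facts. They are the recurrence, the differentiation formula, and the
positivity given by the confluent Christoffel--Darboux formula
\cite[(5.1.10), (5.1.14), and (3.2.4)]{Szego1975}. We have $p_0=1$,
$p_1=x-\alpha-1$, and, for $n\ge1$ and real $x$,
\begin{gather}
p_{n+1}=(x-2n-\alpha-1)p_n-n(n+\alpha)p_{n-1},\label{eq:recurrence}\\[4pt]
xp_n'=np_n+n(n+\alpha)p_{n-1},\label{eq:derivative}\\[4pt]
p_n'p_{n-1}-p_np_{n-1}'>0.\label{eq:wronskian}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f=p_m/p_{m-1}$, $c=2m+\alpha$, and $\beta=m(m+\alpha)$. By
\eqref{eq:wronskian}, every zero of $p_{m-1}$ is a pole of $f$, and $f'>0$
elsewhere. Also $f(x)\sim x$ as $x\to\pm\infty$. The poles thus cut
$\mathbb R$ into $m$ open intervals, each of which $f$ maps increasingly
onto $\mathbb R$. Let $\xi_1(t)<\cdots<\xi_m(t)$ be the inverse maps. They
are differentiable, and their values are the zeros of $p_m-tp_{m-1}$. Set
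$$
u=\xi_j(t),\quad v=\xi_{k+1}(-t),\quad t\ge0.
$$
As $t$ runs from $0$ to $\infty$, $u$ increases from $x_{j,m}$ to the pole
$x_{j,m-1}$, and $v$ decreases from $x_{k+1,m}$ to the pole $x_{k,m-1}$.
Hence $u,v>0$, and \eqref{eq:main} will follow if $uv$ is strictly
decreasing in $t$.

We first bound $u+v$. Let $\mathcal J(t)$ be the symmetric tridiagonal
matrix of order $m$ with off-diagonal entries $\sqrt{n(n+\alpha)}$,
$1\le n<m$, and diagonal entries $2n+\alpha-1$, $1\le n\le m$, except that
$t$ is added to the last diagonal entry. By \eqref{eq:recurrence} and
expansion along the last row, its characteristic polynomial is
$p_m-tp_{m-1}$. So $u$ is the $j$th smallest eigenvalue of
$\mathcal S=\mathcal J(t)$, and $v$ is the $(k+1)$th smallest eigenvalue
of $\mathcal T=\mathcal E\mathcal J(-t)\mathcal E$, where
$\mathcal E=\mathcal E^{-1}=\diag(1,-1,1,\ldots)$. In the sum of these
matrices, the off-diagonal entries cancel and so do the terms $\pm t$:
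$$
\mathcal S+\mathcal T=2\diag(\alpha+1,\alpha+3,\ldots,c-1).
$$
The eigenvectors of $\mathcal S$ with eigenvalues at least $u$ span a
space of dimension $m-j+1$. Those of $\mathcal T$ with eigenvalues at
least $v$ span a space of dimension $m-k$. Since $j+k\le m$, the two
spaces share a unit vector $z$. As in the usual proof of Weyl's
inequality, we obtain
\begin{align}\label{eq:sum}
u+v\le z^{\mathrm T}\mathcal Sz+z^{\mathrm T}\mathcal Tz\le2c-2.
\end{align}

Next, \eqref{eq:derivative} and \eqref{eq:recurrence} give
$xp_m'=mp_m+\beta p_{m-1}$ and $xp_{m-1}'=(x-m-\alpha)p_{m-1}-p_m$. The
quotient rule yields the Riccati equation
\begin{align}\label{eq:riccati}
xf'=f^2+(c-x)f+\beta.
\end{align}
Evaluate it at $u$ and at $v$, where $f(u)=t$ and $f(v)=-t$, and subtract.
By \eqref{eq:sum},
\begin{align}\label{eq:difference}
uf'(u)-vf'(v)=t\,(2c-u-v)\ge2t.
\end{align}
For $t>0$ we therefore have $uf'(u)>vf'(v)>0$, and so
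\begin{align}\label{eq:velocity}
\frac{\mathrm d}{\mathrm dt}\log(uv)
=\frac1{uf'(u)}-\frac1{vf'(v)}<0.
\end{align}
This proves \eqref{eq:main}. The choice $k=m-j$ gives
\eqref{eq:symmetric}, which says that each term of the sequence
$x_{j,m}\,x_{m+1-j,m}$ with $m\ge2j$ exceeds the preceding one.
\end{proof}

\begin{remark}
The proof also gives an explicit margin in \eqref{eq:main}. Since $u>0$
and $c^2-4\beta=\alpha^2$, equation \eqref{eq:riccati} shows that
$uf'(u)\le t^2+ct+\beta\le(t+c/2)^2$. By \eqref{eq:difference}, the same
bound holds for $vf'(v)$, and the derivative in \eqref{eq:velocity} is at
most $-2t/(t+c/2)^4$. Integrating, we find
$$
\log\frac{x_{j,m}\,x_{k+1,m}}{x_{j,m-1}\,x_{k,m-1}}
\ge\int_0^\infty\frac{2t\,\mathrm dt}{(t+c/2)^4}
=\frac{4}{3(2m+\alpha)^2},\quad j+k\le m.
$$
\end{remark}

\end{document}
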